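\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\Lambda}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\ES}{\mathbf{ES}}
\newcommand{\KS}{\mathbf{KS}}
\newcommand{\KSb}{\overline{\mathbf{KS}}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\con}{\mathbin{\lrcorner}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\loc}{loc}

\numberwithin{equation}{section}
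\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\begin{document}
\title{The Tamagawa defect of Euler systems in arbitrary core rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"uy\"ukboduk showed that, in core rank one, a Tamagawa number obstructs the surjectivity of the Euler system to Kolyvagin system map. Sakamoto and Kurihara recently computed the image for systems whose rank equals the core rank. We determine the image of the original map of Mazur and Rubin, modulo every power of $p$, in every core rank. The annihilator of the cokernel is exactly the product of all Tamagawa factors and a factor at $p$. In particular, when these factors are trivial, every Kolyvagin system comes from an Euler system. The common divisor of the image is in general smaller: when there is no factor at $p$, it is exactly a higher Fitting ideal of the sum of the Tamagawa groups.
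\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$ and the ring of integers $R$ of a finite extension of $\QQ_p$, with maximal ideal $\mm=\pi R$. Let $T$ be a continuous representation of $G_\QQ$ on a free $R$-module of finite rank, ramified at finitely many primes, with Cartier dual $T^*$. Mazur and Rubin \cite[Theorem 3.2.4]{MR} turned Kolyvagin's descent into a homomorphism
$$\partial:\ES(T)\longrightarrow\KSb(T)$$
from Euler systems to generalized Kolyvagin systems for the canonical Selmer structure. We study its image. Each power of $\pi$ dividing $\partial\cc$ improves by one the bound that $\cc$ gives for the length of the Selmer group of $T^*$.

Let $d$ be the rank of the minus part of $T$ under complex conjugation. The core rank of $T$ is $\chi=d+\rk H^2(\QQ_p,T)$ \cite[Theorem 5.2.15]{MR}. Put
$$\Phi_\ell=H^1_{\rm f}(\QQ_\ell,T)/H^1_{\rm unr}(\QQ_\ell,T),\qquad
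\Phi=\bigoplus_{\ell\ne p}\Phi_\ell\cong\bigoplus_{i\ge1}R/\mm^{a_i},\quad a_1\ge a_2\ge\cdots\ge0 .$$
The order of $\Phi_\ell$ is the $p$-part of the Tamagawa number at $\ell$.

Refining \cite[Proposition 6.2.6]{MR}, B\"uy\"ukboduk \cite{Buy} proved that $\im\partial\subset\mm^n\KSb(T)$ if $\chi=1$ and one of the modules $\Phi_\ell/\mm^n\Phi_\ell$ is free of positive rank over $R/\mm^n$. He asked whether Kato's Kolyvagin system is divisible by the product of all the Tamagawa numbers. The divisibility index of that system, and its relation to the main conjecture, have since been worked out by Burungale, Castella, Grossi and Skinner \cite{BCGS} and by Castella and Sano \cite{CS}. The strongest general result known to us is due to Sakamoto and Kurihara \cite[Theorem 1.4]{SK}, who build on ideas of Bullach and Burns \cite{BB}. They work over any number field with systems \emph{whose rank equals the core rank}. Assuming standard hypotheses and the finiteness of the local groups $H^2$, they show that the image is the module of Kolyvagin systems multiplied by all the Tamagawa factors and a factor at $p$. For the map $\partial$, this settles the case $d=\chi=1$.

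In these results the module of Kolyvagin systems is free of rank one, so the problem is to compute one ideal. For $\chi\ge2$ the module of Kolyvagin systems is not finitely generated even for $T/\mm T$ \cite[\S4.5]{MR}. This is the situation for abelian varieties of dimension at least two and for Rankin--Selberg convolutions.

We treat every $\chi\ge1$. We assume only the hypotheses \textbf{H1}, \textbf{H2}, \textbf{H3} and \textbf{H5} of \cite{MR,Buy}, recalled in \S\ref{sec:hyp}. The hypothesis \textbf{H4} is not needed.

\begin{thma}
If $d\ge1$, then
$$\im\partial\subset\mm^{\,a_d+a_{d+1}+\cdots}\,\KSb(T)=\Fitt^{d-1}_R(\Phi)\,\KSb(T).$$
For every $T$ with $H^0(\QQ_p,T^*)=0$, the exponent cannot be increased.
\end{thma}

So all the cyclic factors of all the Tamagawa groups contribute, except the $d-1$ largest. Those are still visible in the cokernel.

\begin{thmb}
The annihilator of the cokernel of $\partial$ is
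$$\dd:=\Fitt^0_R\bigl(H^2(\QQ_p,T)\bigr)\cdot\prod_{\ell\ne p}\Fitt^0_R(\Phi_\ell).$$
In particular, every Kolyvagin system comes from an Euler system if and only if $H^0(\QQ_p,T^*)=0$ and $\Phi=0$. If $d\le1$, then $\im\partial=\dd\,\KSb(T)$.
\end{thmb}

The two theorems show that for $d\ge2$ the image need not be a multiple of $\KSb(T)$. Both follow from a complete description of it. Let $N$ be a product of $\nu$ Kolyvagin primes. Howard's determinantal construction \cite[Appendix B]{MR} attaches to an exterior product $\epsilon$ of $\nu+1$ Selmer classes, allowed to ramify at $N$, a Kolyvagin system $\Reg(\epsilon)$ on the divisors of $N$. We call $\epsilon$ \emph{admissible} if its components at the bad primes are universal norms, in the sense of Definition~\ref{def:adm}. When $H^0(\QQ_p,T^*)=0$, this just means that $\epsilon$ is a sum of products of classes which come from $H^1_{\rm unr}(\QQ_\ell,T)$ at every bad prime $\ell\neq p$.

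\begin{thmc}
Let $k\ge1$ and let $j$ be sufficiently large. A Kolyvagin system for $T/\mm^kT$, indexed by the Kolyvagin primes of level $j$, comes from an Euler system if and only if, for every sufficiently divisible $N$, its restriction to the divisors of $N$ is $\Reg(\epsilon)$ for an admissible $\epsilon$.
\end{thmc}
The precise statement is Theorem~\ref{thm:main}. It makes no assumption on the local behaviour of $T$ at $p$ or elsewhere.

The proof begins by viewing a Kolyvagin system as a section of a sheaf on a product of projective lines. The Buchsbaum--Rim complex, together with an averaging argument for choosing primes, then shows that every Kolyvagin system is determinantal. To see that those coming from Euler systems are admissible, we deform them along many auxiliary tame characters. We prove admissibility after multiplication by a power of any one of the deformation variables, and remove this factor with Krull's height theorem.

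Several ingredients come from earlier work. The map $\Reg$ is the regulator of the theory of Stark systems \cite{MR2,Sano}, and the comparison of derivative classes with Taylor coefficients follows \cite{Sano}. Our construction of Euler systems is a variant of that of Burns and Sano \cite{BS}, combined with the rank reduction of Rubin \cite{Ru96} and Perrin-Riou \cite{PR}. The use of a decomposition group of rank two at $p$ also appears in \cite{SK}.

\section{Technical Results}

\subsection{Notation and hypotheses}\label{sec:hyp}
Put $R_k=R/\mm^k$, $\kk=R_1$, $T_k=T/\mm^kT$, $\Tb=T_1$ and $\Tb^*=T^*[\mm]$. Let $S$ consist of $p$ and the primes at which $T$ ramifies, and let $\Omega=\QQ(T,\mu_{p^\infty})$. For a finite set of primes $\Sigma$, we write $H^i(\Sigma,-)$ for the cohomology of the Galois group of the maximal extension of $\QQ$ unramified outside $\Sigma$ and $\infty$. We write $Sn$ for $S\cup\{\ell:\ell\mid n\}$.

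Let $\PP_k$ be the set of primes $\ell\notin S$ such that $\ell-1\in\mm^k$ and $T_k/(\mathrm{Fr}_\ell-1)T_k\cong R_k$. We fix a set of primes $\PP$ and assume throughout that $\chi\ge1$ and that the following hold.
\begin{description}
\item[H1] $\Tb$ is absolutely irreducible.
\item[H2] Some $\tau\in G_{\QQ(\mu_{p^\infty})}$ has $T/(\tau-1)T\cong R$.
\item[H3] $H^1(\Omega/\QQ,\Tb)=H^1(\Omega/\QQ,\Tb^*)=0$.
\item[H5] $\PP_j\subset\PP\subset\PP_1$ for all sufficiently large $j$.
\end{description}
By \textbf{H3}, neither $\Tb$ nor $\Tb^*$ is the trivial representation. The letter $j$ always denotes an integer $\geq k$ with $\PP_j\subset\PP$. Let $\NN$ and $\NN_j$ be the sets of squarefree products of primes of $\PP$ and $\PP_j$, and let $\nu(n)$ be the number of prime factors of $n$.

The canonical Selmer structure $\FF$ is given by $H^1_{\rm f}(\QQ_\ell,T)$ for $\ell\ne p$ and by $H^1(\QQ_p,T)$ at $p$, and on $T_k$ by the images of these groups. For a Selmer structure $\GG$, we write $\GG^n$ for the structure relaxed at the primes dividing $n$, and $\GG^*$ for the dual structure. \emph{Global duality} refers to the Poitou--Tate theorem, mostly in the form \cite[Theorem 2.3.4]{MR}.

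For a free module $M$ of finite rank, $M^\vee$ is the linear dual and $\vol_M$ is a basis of the top exterior power. The left action of $\ext M^\vee$ on $\ext M$ by contraction is written $\con$.

\subsection{Basic definitions}
For $n\in\NN$, let $\QQ(n)$ be the maximal $p$-extension in $\QQ(\mu_n)$ and let $G_n=\prod_{\ell\mid n}G_\ell$ be its Galois group. Let $\Gamma$ be the Galois group of the cyclotomic $\ZZ_p$-extension. The compositum $\KK$ of all these fields is the maximal abelian $p$-extension unramified outside $p$ and $\PP$.

A \emph{coefficient ring} is a complete noetherian local $R$-algebra $A$ with residue field $\kk$, together with a continuous character $\psi:\Gal(\KK/\QQ)\to A^\times$ ramified at finitely many primes. Maps of coefficient rings respect the characters. We put $T_A=T\otimes A(\psi^{-1})$. The basic examples are $R$ and $R_k$ with the trivial character, and $\LL_n=R[[\Gamma\times G_n]]$ with the tautological character.

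\subsubsection{Coordinates at a Kolyvagin prime}
Let $\ell\in\PP$. Choose a generator $\sigma_\ell$ of tame inertia and a Frobenius element $\varphi_\ell$ which is trivial on $\QQ(\mu_\ell)$. Put
$$X_\ell=\psi(\sigma_\ell)^{-1}-1,\qquad P_\ell=\det(1-\varphi_\ell\mid T_A),\qquad
E_\ell=1-\varphi_\ell+\sum_{i=0}^{\ell-2}(1+X_\ell)^i,$$
and $X_n=\prod_{\ell\mid n}X_\ell$, $P_n=\prod_{\ell\mid n}P_\ell$. Since $\varphi_\ell\sigma_\ell\varphi_\ell^{-1}=\sigma_\ell^\ell$, the cohomology of $T_A$ over $\QQ_\ell$ is computed by the complex
\begin{equation}\label{eq:tame}
T_A\xrightarrow{\ (\varphi_\ell-1,\,X_\ell)\ }T_A^2\xrightarrow{\ (x,y)\mapsto X_\ell x+E_\ell y\ }T_A ,
\end{equation}
where $x$ and $y$ are the values of a cocycle at $\varphi_\ell$ and $\sigma_\ell$. The reduction of $E_\ell$ has corank one. So we can choose bases of its source and target, with the same exterior product, in which $E_\ell=\mathrm{diag}(\det E_\ell,1,\dots,1)$. Let $f_\ell(x,y)$ be the first coordinate of $x$ in the target basis, and let $-s_\ell(x,y)$ be the first coordinate of $y$ in the source basis. The first coordinate of the last map in \eqref{eq:tame} is then $X_\ell f_\ell-\det(E_\ell)s_\ell$.

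\begin{define}
Let $A$ be artinian, with $\ker(R\to A)=\mm^i$. A prime $\ell\in\PP$ is \emph{adapted} to $A$ if $\psi(\varphi_\ell)=1$, $P_\ell=0$, and for some $k_\ell\ge3$ we have
$$X_\ell^{k_\ell-2}=0\ \text{ in }A,\qquad (1+X)^{|G_\ell|}\equiv1\bmod(\mm^i,X^{k_\ell})\ \text{ in }R[X].$$
It is \emph{split} for $A$ if in addition $X_\ell=0$.
\end{define}
The displayed conditions hold when $\ell\equiv1$ modulo a sufficiently high power of $p$, depending only on the underlying ring. A prime $\ell\in\PP\cap\PP_i$ at which $\psi$ is locally trivial is split: as $p$ is odd, we may take $k_\ell=3$.

For an adapted prime, $E_\ell=1-\varphi_\ell$, so $f_\ell$ is defined on $H^1(\QQ_\ell,T_A)$. For a split prime, $(s_\ell,f_\ell)$ identifies this group with $A^2$, and the pair is unique up to a common unit. The kernel of $s_\ell$ is the unramified subgroup and the kernel of $f_\ell$ is the transverse subgroup. The finite-singular map of \cite[\S1.2]{MR} is $Q(\varphi_\ell^{-1})$, where $\det(1-\varphi_\ell x)=(x-1)Q(x)$. This is minus the adjugate of $1-\varphi_\ell$, so it carries the coordinate $f_\ell$ to the coordinate $s_\ell$.

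\subsubsection{The two kinds of system}
We use the generators $\sigma_\ell$ to suppress the factors $\otimes G_\ell$ of \cite{MR}. The module $\KS_{k,j}=\KS(T_k,\FF,\PP_j)$ then consists of the families $\kappa_n\in H^1_{\FF^n}(\QQ,T_k)$, $n\in\NN_j$, such that
\begin{equation}\label{eq:ks}
s_\ell(\kappa_n)=0,\qquad s_\ell(\kappa_{n\ell})=f_\ell(\kappa_n),\qquad f_\ell(\kappa_{n\ell})=0\qquad(\ell\nmid n).
\end{equation}
By definition $\KSb(T)=\varprojlim_k\varinjlim_j\KS_{k,j}$. We write $\kappa|_N=(\kappa_n)_{n\mid N}$.

Let $\ES(T)$ be the module of Euler systems for $(T,\PP,\KK)$ of \cite[Definition 3.2.2]{MR}. Universal norms in the cyclotomic tower are unramified outside $p$ \cite[\S B.3]{Ru00}. So, by Shapiro's lemma, an Euler system is a family $c_n\in H^1(Sn,T_{\LL_n})$, $n\in\NN$, such that
\begin{equation}\label{eq:es}
c_{n\ell}\longmapsto P_\ell\,c_n\quad\text{under }\LL_{n\ell}\to\LL_n .
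\end{equation}
Enlarging $Sn$ does not change these groups. The modules $\ES(T)$ and $\KS_{k,j}$ are compact.

Let $n$ be a squarefree product of primes of $\PP\cap\PP_k$, and put $D_n=\prod_{\ell\mid n}\sum_{0\le i<|G_\ell|}i\sigma_\ell^i$. Kolyvagin's derivative class $\kappa_n^\flat\in H^1(\QQ,T_k)$ is the unique class restricting to $D_nc_{\QQ(n)}$. Define $b_{\ell q}\in R_k$ by $P_\ell\equiv b_{\ell q}(\sigma_q-1)$ modulo $(\sigma_q-1)^2$ in $R_k[G_q]$, so that $b_{\ell\ell}=0$. The formula of \cite[Appendix A]{MR}, written with determinants, is
\begin{equation}\label{eq:der}
\kappa_n(\cc)=\sum_{n'\mid n}\det(b_{\ell q})_{\ell,q\mid n/n'}\;\kappa^\flat_{n'} .
\end{equation}
For $j$ large in terms of $k$ this defines a continuous map $\partial_{k,j}:\ES(T)\to\KS_{k,j}$, and $\partial$ is the limit of these maps. We recover this in \S\ref{sec:expand}, so the further conditions on $\PP$ in \cite[Theorem 3.2.4]{MR} are not needed.

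\subsection{Kolyvagin systems on a product of projective lines}
Let $A$ be an artinian local ring with residue field $\kk$. Let $N$ be squarefree and $\nu=\nu(N)$. Let $M$ be a free $A$-module of rank $e+\nu$, with $e\ge1$, equipped with linear forms $s_\ell,f_\ell$ for $\ell\mid N$. Define forms $\omega_n$ by the identity of polynomials
$$\bigwedge_{\ell\mid N}(P_\ell s_\ell-X_\ell f_\ell)=\sum_{n\mid N}X_nP_{N/n}\,\omega_n ,$$
in which $X_\ell$ and $P_\ell$ are treated as variables. For $\epsilon\in\ext^{\nu+1}M$ put
$$\Reg(\epsilon)=(\omega_n\con\epsilon)_{n\mid N}.$$
A family $(\kappa_n)_{n\mid N}$ in $M$ satisfies \eqref{eq:ks} exactly when $\sum X_nP_{N/n}\kappa_n$ is killed by every $P_\ell s_\ell-X_\ell f_\ell$. Hence $\Reg(\epsilon)$ satisfies \eqref{eq:ks}.

Every $\epsilon$ is $\phi\con\vol_M$ for a unique $\phi\in\ext^{e-1}M^\vee$. Suppose that $N_0\mid N$, and that the $s_\ell$ with $\ell\mid N/N_0$ are part of a basis of $M^\vee$, with common kernel $M_0$. Then, for a suitable choice of $\vol_{M_0}$,
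\begin{equation}\label{eq:restrict}
\Reg(\phi\con\vol_M)|_{N_0}=\Reg(\phi|_{M_0}\con\vol_{M_0}).
\end{equation}

\begin{define}
For $n\mid N$, let $r(n)$ be the dimension of the space of linear relations among the $2\nu(n)$ forms $s_\ell,f_\ell$ ($\ell\mid n$) on $M\otimes\kk$. We call $M$ \emph{good} if every $n\mid N$ has $r(n)=0$ or $r(n)\le\nu(n)-e$.
\end{define}

\begin{prop}\label{prop:cube}
Suppose that $M$ is good.
\begin{itemize}
\item[(i)] Every family $(\kappa_n)_{n\mid N}$ in $M$ satisfying \eqref{eq:ks} is $\Reg(\phi\con\vol_M)$ for some $\phi$.
\item[(ii)] If $\xi\in M^\vee$ kills every member of $\Reg(\phi\con\vol_M)$, then $\xi\wedge\phi$ lies in the ideal of $\ext M^\vee$ generated by the forms $s_\ell\wedge f_\ell$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\mathbb X=(\mathbb P^1_A)^\nu$, with coordinates $(X_\ell:P_\ell)$. Let $\mathcal E=\bigoplus_\ell\mathcal O_\ell(1)$ be the sum of the pullbacks of $\mathcal O(1)$ from the factors. The forms $\beta_\ell=P_\ell s_\ell-X_\ell f_\ell$ define a map $\beta:M\otimes\mathcal O\to\mathcal E$.

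At a geometric point where $\beta$ is not onto, the $\beta_\ell$ satisfy a nonzero linear relation. If $n$ is its support, it is a relation among the $s_\ell,f_\ell$ with $\ell\mid n$, and its projective class determines the coordinates of the point at these $\ell$. The points arising from a given $n$ therefore form a set of dimension at most $r(n)-1+\nu-\nu(n)\le\nu-e-1$. As $\mathbb X$ is Cohen--Macaulay, the ideal of maximal minors of $\beta$ has grade at least $e+1$ wherever it is proper.

The Eagon--Northcott and Buchsbaum--Rim complexes of $\beta$ are therefore acyclic \cite[Theorem A2.10]{Eis}. Let $K(a)$ be the complex with terms
$$K(a)_i=\bigoplus_{\alpha\in\ZZ_{\ge0}^\nu,\ |\alpha|=i}\mathcal O(-\alpha)\otimes\ext^{a-i}M^\vee ,$$
whose differential is the sum over $\ell$ of the maps that lower $\alpha_\ell$ by one and multiply by $\beta_\ell$. Acyclicity says that $K(e-1)$ resolves the kernel of $\beta$ on $M\otimes\det\mathcal E$, and that $K(e)$ resolves a subsheaf of $\det\mathcal E$. In both cases the augmentation is $\phi\mapsto(\bigwedge_\ell\beta_\ell\wedge\phi)\con\vol_M$.

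By the K\"unneth formula, $\mathcal O(-\alpha)$ has cohomology only in degree $|\mathrm{supp}\,\alpha|$, and has none if some $\alpha_\ell=1$. So its cohomology lies in a degree at most $|\alpha|/2$. In particular $H^i(\mathbb X,K(e-1)_i)=0$ for $i\ge1$. Thus the augmentation of $K(e-1)$ is onto on global sections, which is (i).

In (ii), $\xi\wedge\phi$ is killed by the augmentation of $K=K(e)$. So it comes from the hypercohomology group $\mathbb H^{-1}(K_{\ge1})$, where $K_i$ sits in degree $-i$. Let $K^\ell\subset K_{\ge1}$ be the subcomplex formed by the $\alpha$ with support $\{\ell\}$. A summand of $K_{\ge1}/\bigoplus_\ell K^\ell$ contributes only in total degree
$$|\mathrm{supp}\,\alpha|-|\alpha|\le-|\mathrm{supp}\,\alpha|\le-2 .$$
Hence $\bigoplus_\ell\mathbb H^{-1}(K^\ell)$ maps onto $\mathbb H^{-1}(K_{\ge1})$. So $\xi\wedge\phi=\sum_\ell\phi_\ell$, where $\phi_\ell\in\ext^eM^\vee$ is locally on $\mathbb X$ a multiple of $\beta_\ell$. Then $\beta_\ell\wedge\phi_\ell=0$, that is, $s_\ell\wedge\phi_\ell=f_\ell\wedge\phi_\ell=0$. Goodness gives $r(\ell)=0$, so $s_\ell$ and $f_\ell$ are part of a basis. It follows that $\phi_\ell$ is a multiple of $s_\ell\wedge f_\ell$.
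\end{proof}

\subsection{Choosing primes}
To choose a prime \emph{near} $g\in G_\QQ$ means to choose, by Chebotarev's theorem, a new prime with a Frobenius element that agrees with $g$ on a finite Galois extension, as large as the context requires. Put
$$\Xi=\KK(\mu_{p^\infty},\ell^{1/p^\infty}:\ell\in\PP),\qquad\Omega_S=\Omega(v^{1/p^\infty}:v\in S),\qquad\Omega^+=\Omega_S\Xi .$$

\begin{lemma}\label{lem:cheb}
The element $\tau$ of \textup{\textbf{H2}} can be chosen to fix $\Xi$ and to move some $p$-power root of $p$. Fix such a $\tau$, and put $\mathcal T=G_{\Omega^+}\tau$.
\begin{itemize}
\item[(i)] Let $F\supset\Omega$ be Galois over $\QQ$. Let $C\subset H^1(\QQ,\Tb)$ be a subspace of finite dimension $c$ which restricts injectively to $G_F$; this is automatic if $F=\Omega$. For $\tau'\in\mathcal T$, the set of $\gamma\in G_{F\Omega^+}$ such that $x(\gamma\tau')\in(\tau-1)\Tb$ for all $x\in C$ has Haar measure at most $3^{-c}$. The same holds for $\Tb^*$.
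\item[(ii)] For a finite set $C\subset H^1(\QQ,T_k)$, there is $\tau'\in\mathcal T$ such that $x(\tau')\in(\tau-1)T_k$ for all $x\in C$.
\end{itemize}
\end{lemma}
The condition $x(\tau')\in(\tau-1)T_k$ says that $x$ is locally trivial at the primes near $\tau'$. Primes near an element of $\mathcal T$ lie in any prescribed $\PP_j$, and are split for any prescribed artinian coefficient ring.

\begin{proof}
The group $\Gal(\Xi/\QQ(\mu_{p^\infty}))$ embeds in $\prod_{\ell\in\PP}(G_\ell\times\ZZ_p(1))$. Since $p$ is odd, an inertia group at $\ell$ and its complex conjugate generate the $\ell$-th factor. As $\Omega_S$ is unramified at $\PP$, we get $\Omega_S\cap\Xi=\QQ(\mu_{p^\infty})$. The group $\Gal(\Omega/\QQ)$ has a faithful semisimple $\QQ_p$-representation, so its Lie algebra is reductive and has no non-abelian solvable quotient. Hence $\Omega(p^{1/p^\infty})\ne\Omega$. These two facts give the choice of $\tau$.

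The group $\Gal(\Omega^+/\Omega)$ embeds equivariantly in a product of trivial modules and copies of $\ZZ_p(1)$, while $\Tb$ is neither $\kk$ nor $\kk(1)$. So no closed $G_\QQ$-stable subgroup of it has a nonzero equivariant homomorphism to $\Tb$ or $\Tb^*$. Consequently a class which is nonzero on $G_F$ is nonzero on $G_{F\Omega^+}$. In particular $H^1(\Omega^+/\QQ,\Tb)=0$.

(i) By \textbf{H1}, the values of a nonzero $x\in C$ on $G_{F\Omega^+}$ span $\Tb$. So the image of the homomorphism $G_{F\Omega^+}\to\mathrm{Hom}(C,\Tb/(\tau-1)\Tb)$ spans the target over $\kk$, and has at least $p^c$ elements. Since $x(\gamma\tau')=x(\gamma)+x(\tau')$, the set in question is empty or a fibre of this homomorphism.

(ii) View $C$ as one cocycle $x$ with values in $T_k^C$. Then $Y=x(G_{\Omega^+})$ is a $\ZZ_p[G_\QQ]$-submodule. The composition factors of $T_k^C/Y$ are direct summands of the semisimple $\mathbb F_p[G_\QQ]$-module $\Tb$, so $H^1(\Omega^+/\QQ,T_k^C/Y)=0$. Hence $x(\tau)\in(\tau-1)T_k^C+Y$, and we may take $\tau'=\gamma\tau$ for a suitable $\gamma\in G_{\Omega^+}$.
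\end{proof}

\begin{lemma}\label{lem:good}
Let $\GG$ be a Selmer structure on $\Tb$, and let $N\in\NN$ be a product of primes at which $\GG$ is the unramified condition. Suppose that $H^1_{(\GG^N)^*}(\QQ,\Tb^*)=0$ and $\dim H^1_{\GG^N}(\QQ,\Tb)=e+\nu(N)$ with $e\ge1$. After multiplying $N$ by suitable primes near elements of $\mathcal T$, the space $H^1_{\GG^N}(\QQ,\Tb)$ is good.
\end{lemma}

\begin{proof}
The hypotheses pass to multiples of $N$, with the same $e$. For $n\mid N$, let $K_N(n)$ be the Selmer group of the structure which is strict at $n$, relaxed at $N/n$, and $\GG$ elsewhere. Let $Y_N(n)$ be the dual Selmer group. Write $r_N(n)$ for $r(n)$, and put $\delta_N(n)=r_N(n)+e-\nu(n)$. Global duality and a dimension count give
$$\dim Y_N(n)=r_N(n),\qquad\dim K_N(n)=\nu(N/n)+\delta_N(n).$$
Call $n$ \emph{bad} if $r_N(n)>0$ and $\delta_N(n)>0$, and put $\Psi(N)=\sum_{n\text{ bad}}8^{\delta_N(n)}$. It suffices to achieve $\Psi(N)<1$.

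For a new prime $q$, the spaces $Y_{Nq}(n)$ and $K_{Nq}(nq)$ are the kernels of localization at $q$ on $Y_N(n)$ and $K_N(n)$. So each of $\delta_{Nq}(n)$ and $\delta_{Nq}(nq)$ equals $\delta_N(n)$ if the corresponding localization vanishes, and equals $\delta_N(n)-1$ otherwise. Take $q$ near a Haar-random element of $\mathcal T$, and apply Lemma~\ref{lem:cheb}(i) with $F=\Omega$.

If $n$ is bad, then $Y_N(n)$ and $K_N(n)$ are both nonzero. The expected contribution of $n$ and $nq$ to $\Psi(Nq)$ is then at most $2(\frac13+\frac23\cdot\frac18)8^{\delta_N(n)}=\frac56\,8^{\delta_N(n)}$.

If $n$ is not bad, it does not become bad. Then $nq$ can be bad only if $r_N(n)=0$, $\nu(n)<e$, and localization at $q$ vanishes on $K_N(n)$. In that case $\dim K_N(n)\ge\nu(N)-e$, and $nq$ contributes at most $8^e$.

Adding the expectations, we find a $q$ with
$$\Psi(Nq)\le\tfrac56\Psi(N)+8^e(\nu(N)+1)^e\,3^{e-\nu(N)} .$$
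Repeating this step makes $\Psi$ tend to zero.
\end{proof}

\begin{lemma}\label{lem:two}
Let $A=R_i[\Delta]$, where $\Delta$ is a finite abelian $p$-group in which $\psi$ takes its values. Let $\Sigma\supset S$ be a finite set of primes outside which $\psi$ is unramified, and let $q\in\PP_j\setminus\Sigma$ be split. There is an infinite set $\mathcal Q\subset\PP_j\setminus\Sigma$ of split primes, containing $q$, with the following properties. Here $W\subset H^1(\QQ,T_A)$ denotes the module of classes which are locally trivial at $\Sigma$ and unramified outside $\Sigma\cup\mathcal Q$.
\begin{itemize}
\item[(i)] On $H^1(\Sigma,T_A)$, each $f_\ell$ with $\ell\in\mathcal Q$ is a unit multiple of $f_q$.
\item[(ii)] For distinct $\ell,\ell'\in\mathcal Q$, some $x\in W$ is unramified outside $\Sigma\cup\{\ell,\ell'\}$ and has $s_\ell(x)=1$.
\item[(iii)] Let $g=\psi(\iota)$, where $\iota$ lies in an inertia group at a prime outside $S$. Then there is $b\in\ext^2W$ such that $(s_\ell\wedge f_\ell)\con b$ equals $g-1$ for $\ell=q$ and $0$ for all other $\ell\in\mathcal Q$.
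\end{itemize}
\end{lemma}

\begin{proof}
The ring $A$ is self-injective, and we identify the Cartier dual $T_A^*$ with $T_A^\vee(1)$. Let $F/\QQ$ be a finite Galois extension, unramified outside $\Sigma$ and $\infty$, which trivializes $T_A$, $T_A^*$, $T_j$, $\mu_{p^j}$, and all classes in $H^1(\Sigma,T_A)$ and $H^1(\Sigma,T_A^*)$. Let $\mathcal Q$ be the set of primes outside $\Sigma$ with the same Frobenius class in $F$ as $q$.

Then (i) holds, as does its analogue for $T_A^*$. So the image of $H^1(\Sigma,T_A^*)$ in the sum of the unramified subgroups at $\ell$ and $\ell'$ lies in the graph of an isomorphism. Global duality gives (ii).

For (iii), let $(\mu_\ell)\in\prod_{\mathcal Q}A$ satisfy $\sum_\ell\mu_\ell\,s_\ell\wedge f_\ell=0$ on $W$. By self-injectivity, it suffices to prove that $(g-1)\mu_q=0$ for every such family. The form $s_\ell\wedge f_\ell$ and the Tate pairing define an isomorphism $\eta_\ell:H^1(\QQ_\ell,T_A)\to H^1(\QQ_\ell,T_A^*)$ which respects the unramified subgroups.

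Let $x\in W$, and let $\mathcal Q_x\subset\mathcal Q$ be the finite set where it ramifies. For every finite $\mathcal Q'$ with $\mathcal Q_x\subset\mathcal Q'\subset\mathcal Q$, the family $(\mu_\ell\eta_\ell\loc_\ell x)_{\ell\in\mathcal Q'}$ is orthogonal to $W$. By global duality it is the localization of a class in $H^1(\Sigma\cup\mathcal Q',T_A^*)$. That class lies in the finite group $H^1(\Sigma\cup\mathcal Q_x,T_A^*)$. So one class $x'$ in this group satisfies
$$\loc_\ell x'=\mu_\ell\,\eta_\ell\loc_\ell x\qquad\text{for all }\ell\in\mathcal Q .$$

Take distinct $\ell_1=q,\ell_2,\ell_3\in\mathcal Q$. Let $x_1$ and $x_2$ be given by (ii) for the pairs $(\ell_1,\ell_3)$ and $(\ell_2,\ell_3)$. Let $f:T_A\to A$ and $f':T_A^*\to A$ be surjections whose kernels are the images of $\varphi_q-1$. Put $y_r=f\circ x_r$ and $y_r'=f'\circ x_r'$. For $\gamma\in G_F$, a prime near $\gamma\varphi_q$ lies in $\mathcal Q$, and its unramified subgroups are free of rank one. Hence
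$$y_1(\gamma\varphi_q)\,y_2'(\gamma\varphi_q)=y_2(\gamma\varphi_q)\,y_1'(\gamma\varphi_q).$$
Each factor is a constant plus a homomorphism in $\gamma$. Taking second differences, we obtain
$$y_1(\gamma_1)y_2'(\gamma_2)+y_1(\gamma_2)y_2'(\gamma_1)=y_2(\gamma_1)y_1'(\gamma_2)+y_2(\gamma_2)y_1'(\gamma_1)\qquad(\gamma_1,\gamma_2\in G_F).$$

We have $x_r(\sigma_{\ell_r})=u_r$ and $x_r'(\sigma_{\ell_r})=\mu_{\ell_r}u_r'$ for vectors $u_r,u'_r$ with nonzero reduction. Also $x_1,x_1'$ are unramified at $\ell_2$, and $x_2,x_2'$ are unramified at $\ell_1$. Substituting $\gamma_r=g_r\sigma_{\ell_r}g_r^{-1}$, with $g_r\in G_\QQ$ arbitrary, gives
$$\mu_{\ell_2}\,f(g_1u_1)\,f'(g_2u_2')=\mu_q\,f(g_2u_2)\,f'(g_1u_1').$$
By \textbf{H1} we can choose $g_1$ and $g_2$ so that the last two factors are units. Replacing $g_1$ by $\iota g_1$ multiplies the left side by $g^{-1}$ and the right side by $g$. Thus $(g^2-1)\mu_q=0$, and $g+1$ is a unit.
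\end{proof}

\subsection{Universal norms and admissible elements}\label{sec:adm}
For $v\in S\setminus\{p\}$, let $\Delta_v$ be the Galois group of the unramified $\ZZ_p$-extension of $\QQ_v$. Let $\Delta_p\cong\ZZ_p^2$ be that of the maximal abelian pro-$p$ extension of $\QQ_p$. Put $\LL_{(v)}=R[[\Delta_v]]$, with Galois acting through the inverse of the tautological character. Every coefficient ring is a $\LL_{(v)}$-algebra.

The local and global cohomology complexes below are perfect and commute with base change \cite[Proposition 1.6.5]{FK}. Represent $R\Gamma(\QQ_v,T\otimes\LL_{(v)})$ by a minimal complex of free modules
$$C_v^0\longrightarrow C_v^1\xrightarrow{\ \rho_v\ }C_v^2 .$$
Minimal means that $C_v^i\otimes\kk=H^i(\QQ_v,\Tb)$. Put
$$h_v=\rk C_v^2,\qquad u_v=\rk C_v^1-h_v,\qquad L_A=\bigoplus_{v\in S}C_v^1\otimes A,\qquad\rho=\bigoplus_v\rho_v .$$
Write $L=L_R=\bigoplus L_v$. An element of an exterior algebra is \emph{killed by $\rho$} if its contraction with every coordinate of $\rho$ vanishes.

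Let $B_v\subset L_v$ be the module of coboundaries, and let $Z_v\subset L_v$ be the module of cocycles with class in $H^1_\FF(\QQ_v,T)$. For $v\ne p$, let $Z_v^{\rm unr}$ be the module of cocycles with unramified class, so that $Z_v/Z_v^{\rm unr}=\Phi_v$. Each $Z_v$ is a direct summand of $L_v$. Its rank is $u_p+\rk H^2(\QQ_p,T)$ for $v=p$. For $v\ne p$ its rank is $\rk C_v^0=u_v$, since $H^1_{\rm f}$ and $H^0$ have the same rank and the Euler characteristic is zero. Put $Z=\bigoplus Z_v$ and $B=\bigoplus B_v$. Minimality gives $B\subset\mm Z$.

Let $\mathbf U_v\subset\ext C_v^1$ be the module of elements killed by $\rho_v$, and let $U_v$ be its image in $\ext L_v$. These are the local universal norms of all ranks. Put $U=\bigotimes_vU_v\subset\ext L$.

\begin{lemma}\label{lem:U}
The module $U$ is a graded subalgebra of $\ext Z$ which contains $B$ and is stable under contraction. Moreover:
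\begin{itemize}
\item[(i)] $\mathbf U_v$ is free and $U_v=\ext Z_v^{\rm unr}$ for $v\ne p$.
\item[(ii)] $U_p$ vanishes in degrees above $u_p$. In degree $u_p$ it is $\Fitt^0_R(H^2(\QQ_p,T))\cdot\ext^{u_p}Z_p$.
\item[(iii)] The part of $U$ of degree $\rk Z$ is $\dd\,\vol_Z$, and $\dd\ext Z\subset U$.
\end{itemize}
\end{lemma}

\begin{proof}
Contractions by linear forms are derivations, and they anticommute. So $\mathbf U_v$ is a subalgebra stable under contraction, and it contains the coboundaries. It is the kernel of a map of free modules over a regular ring, so it is reflexive. At a prime of height at most one, $\ker\rho_v$ is a direct summand and $\mathbf U_v$ is its exterior algebra. For the same reason, the elements of $\ext L_p$ killed by $\rho_p$ form $\ext Z_p$.

For $v\ne p$ the ring $\LL_{(v)}$ has dimension two. So $\ker\rho_v$ is free, and $\mathbf U_v=\ext\ker\rho_v$ by reflexivity. The universal norms in $H^1(\QQ_v,T)$ are unramified \cite[\S B.3]{Ru00}. Conversely, corestriction is surjective on unramified cohomology in an unramified tower. So $\ker\rho_v$ has image $Z_v^{\rm unr}$, which proves (i).

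By local duality the cokernel of $\rho_p$ is finitely generated over $R$. As $\LL_{(p)}$ has dimension three, the $h_p\times h_p$ minors of $\rho_p$ have no common factor. So $\mathbf U_p$ vanishes above degree $u_p$, and in that degree it is generated by the element whose coordinates are these minors. Specializing gives (ii). Part (iii) follows from (i), (ii) and stability under contraction.
\end{proof}

Call $N\in\NN$ \emph{large} if no nonzero class in $H^1(S,\Tb)$ or $H^1(S,\Tb^*)$ is locally trivial at all primes dividing $N$. By Lemma~\ref{lem:cheb}, every $N$ becomes large after multiplication by suitable primes near elements of $\mathcal T$. From now on $e=d+\sum_vh_v$, so that $e\ge\chi\ge1$.

\begin{lemma}\label{lem:model}
Let $N$ be large, and let $A$ be a coefficient ring with $\psi$ unramified outside $pN$. There is a free $A$-module $M$ of rank $e+\nu(N)$, with linear maps $\lambda:M\to L_A$ and $s_\ell,f_\ell:M\to A$ for $\ell\mid N$, such that:
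\begin{itemize}
\item[(i)] For every finitely generated $A$-module $Y$, the group $H^1(SN,T_A\otimes Y)$ is, functorially, the common kernel in $M\otimes Y$ of $\rho\lambda$ and the forms $\det(E_\ell)s_\ell-X_\ell f_\ell$. On this kernel, $\lambda$, $s_\ell$ and $f_\ell$ give the coordinates of cocycles representing the localizations. In particular $M\otimes\kk=H^1(SN,\Tb)$.
\item[(ii)] If $N_0\mid N$ is large, then $(\lambda,(s_\ell)_{\ell\mid N/N_0})$ is surjective.
\item[(iii)] The map $(\lambda,(s_\ell,f_\ell)_{\ell\mid N})$ is split injective.
\end{itemize}
\end{lemma}
We call $M$ a \emph{model} for $(N,A)$.

\begin{proof}
Since $H^0(\QQ,\Tb)=0$, a minimal complex for $R\Gamma(SN,T_A)$ has the form $M\to M'$, in degrees one and two. Represent the localization maps by maps of complexes to the $C_v^\bullet\otimes A$ and to the complexes \eqref{eq:tame}. In degree one this defines $\lambda$, $s_\ell$ and $f_\ell$. In degree two, keeping the first coordinate at each $\ell$, it gives a map
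$$M'\longrightarrow\bigoplus_v(C_v^2\otimes A)\oplus A^{\nu(N)} .$$
Its reduction is the localization map of $H^2(SN,\Tb)$. This is bijective by global duality, because $N$ is large and $H^0(\QQ,\Tb^*)=0$. So the map is an isomorphism, which proves (i). The global Euler characteristic formula gives the rank. Parts (ii) and (iii) can be checked over $\kk$, where they follow from global duality and the definition of large.
\end{proof}

For a large $N\in\NN_j$, put $H_N=H_{N,k}=H^1_{\FF^N}(\QQ,T_k)$. In a model for $(N,R_k)$ we have $H_N=\lambda^{-1}(Z/\mm^kZ)$. So $H_N$ is free of rank $\chi+\nu(N)$ over $R_k$, and its formation commutes with lowering $k$.

\begin{define}\label{def:adm}
Choose a linear map $\lambda:H_N\to Z/\mm^kZ$ lifting the localization map
$$H_N\longrightarrow\bigoplus_{v\in S}H^1_\FF(\QQ_v,T_k)=Z/(B+\mm^kZ).$$
An element $\epsilon\in\ext H_N$ is \emph{admissible} if $\lambda(\phi\con\epsilon)$ lies in the image of $U$ for every $\phi\in\ext H_N^\vee$.
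\end{define}

This does not depend on $\lambda$. Indeed, two lifts differ by a sum of maps $x\mapsto\xi(x)b$ with $b\in B$. Adding such a map changes $\lambda(\epsilon)$ by $b\wedge\lambda(\xi\con\epsilon)$, and $B\wedge U\subset U$.

Every lift is surjective, because $B\subset\mm Z$. In terms of any splitting $H_N=Z/\mm^kZ\oplus\ker\lambda$, the admissible elements form the image of $U\otimes\ext\ker\lambda$. If $H^0(\QQ_p,T^*)=0$, then $h_p=0$ and $U$ is the exterior algebra of $Z_p\oplus\bigoplus_{v\ne p}Z_v^{\rm unr}$. This gives the description in the introduction.

\begin{prop}\label{prop:structure}
Let $N\in\NN_j$ be large.
\begin{itemize}
\item[(i)] The families $\kappa|_N$, for $\kappa\in\KS_{k,j}$, are exactly the families $\Reg(\epsilon)$, for $\epsilon\in\ext^{\nu(N)+1}H_N$.
\item[(ii)] The natural map $\KSb(T)\to\varinjlim_j\KS_{k,j}$ is surjective, with kernel $\mm^k\KSb(T)$.
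\end{itemize}
\end{prop}

\begin{proof}
(i) Given $\kappa$, use Lemma~\ref{lem:good} to choose a multiple $N'\in\NN_j$ of $N$ with $H_{N'}$ good. Then apply Proposition~\ref{prop:cube}(i) and \eqref{eq:restrict}. Conversely, forms on $H_N$ extend to $H_{N'}$ for every multiple $N'$. So by \eqref{eq:restrict} a family $\Reg(\epsilon)$ extends step by step to all of $\NN_j$.

(ii) By (i) and compactness, $\KS_{k+1,j}\to\KS_{k,j}$ is onto. This gives surjectivity. The map $\pi^k:T_a\to T_{k+a}$ identifies $H_{N,a}$ with the kernel of $H_{N,k+a}\to H_{N,k}$, compatibly with the forms $s_\ell$ and $f_\ell$. So it identifies $\KS_{a,j}$ with the kernel of $\KS_{k+a,j}\to\KS_{k,j}$. Now pass to the limit over $j$ and $a$.
\end{proof}

\subsection{Expanding an Euler system}\label{sec:expand}

\begin{lemma}\label{lem:expand}
Let $N\in\NN$ be large, and let $M$ be a model for $(N,\LL_N)$.
\begin{itemize}
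\item[(i)] For $n\mid N$, the group $H^1(SN,T_{\LL_n})$ is the common kernel in $M\otimes\LL_n$ of $\rho\lambda$ and the forms $P_\ell s_\ell-X_\ell f_\ell$, $\ell\mid N$.
\item[(ii)] A family $c_n\in M\otimes\LL_n$, $n\mid N$, satisfies \eqref{eq:es} if and only if there are $y_n\in M$ such that
\begin{equation}\label{eq:exp}
c_n=\sum_{n'\mid n}X_{n'}P_{n/n'}\,y_{n'}\quad\text{in }M\otimes\LL_n\qquad(n\mid N).
\end{equation}
\item[(iii)] Suppose that \eqref{eq:exp} holds and that the $c_n$ are cohomology classes. If all primes dividing $n$ lie in $\PP_k$, then the image $\bar y_n$ of $y_n$ in $M\otimes R_k$ is the class \eqref{eq:der}.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Embed $\LL_n$ in a product of domains by the characters of $G_n$. On a factor where $X_\ell\ne0$ we have $\det E_\ell=P_\ell$. On a factor where $X_\ell=0$, both $\det E_\ell$ and $P_\ell$ are nonzero, because $\varphi_\ell$ has infinite order in $\Gamma$. So the forms here have the same kernels as those in Lemma~\ref{lem:model}.

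(ii) Clearly \eqref{eq:exp} implies \eqref{eq:es}. Conversely, suppose that $y_{n'}$ has been found for the proper divisors $n'$ of $n$. Then $c_n-\sum_{n'\ne n}X_{n'}P_{n/n'}y_{n'}$ vanishes modulo each $X_\ell$ with $\ell\mid n$. It is divisible by $X_n$, since $\bigcap_\ell X_\ell\LL_n=X_n\LL_n$.

(iii) In $R_k[G_n]$ the element $D_nX_n$ is the norm, and $D_nX_\ell^2=0$ for $\ell\mid n$. Also $P_\ell\equiv-\sum_{q\mid n}b_{\ell q}X_q$ modulo the square of the augmentation ideal. Multiplication by the norm induces restriction. So applying $D_n$ to \eqref{eq:exp} gives
$$\kappa_n^\flat=\sum_{n'\mid n}\mathrm{per}(-b_{\ell q})_{\ell,q\mid n/n'}\;\bar y_{n'},$$
where $\mathrm{per}$ is the permanent. For a nonempty index set $I$, the principal submatrices satisfy $\sum_{J\subset I}\det(b_J)\,\mathrm{per}(-b_{I\setminus J})=0$, since a permutation with $c$ cycles occurs with coefficient $\pm(1-1)^c$. Hence the inverse of the displayed formula is \eqref{eq:der}.
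\end{proof}

The next proposition deforms the classes $\kappa_{mn}(\cc)$ along characters ramified at $m$.

\begin{prop}\label{prop:deform}
Let $\cc\in\ES(T)$, and let $A\to R_k$ be a map of artinian coefficient rings. Let $m\in\NN$ be a product of primes adapted to $A$, with $\psi$ unramified outside $pm$. Let $n$ run over the squarefree products of split primes not dividing $m$. There are classes $\tilde\kappa_n\in H^1(Smn,T_A)$ which satisfy \eqref{eq:ks}, are killed by $f_q$ for all $q\mid m$, and lift $\kappa_{mn}(\cc)$.
\end{prop}

\begin{proof}
The cohomology groups are finite. So by compactness it suffices to treat the divisors $n$ of $N/m$, where $N$ is a large multiple of $m$ whose other prime factors are split. Take $y_n$ as in Lemma~\ref{lem:expand}, and let $\tilde\kappa_n$ be the image of $y_{mn}$ in $M\otimes A$. The map $\LL_N\to A$ factors through
$$\LL^\flat=R_i[[\Gamma]][X_\ell:\ell\mid N]/(X_\ell^{k_\ell}:\ell\mid N).$$
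The constant term of $P_\ell$ is nonzero in $\kk[[\Gamma]]$. So $P_\ell$ is a non-zero-divisor in the quotient of $\LL^\flat$ by any ideal generated by monomials in the $X$'s.

\emph{Claim.} Let $\beta$ be a multi-index with entries at most $2$, and suppose that
$$\sum_{0\le\alpha\le\beta}X^\alpha P^{\beta-\alpha}r_\alpha=0\quad\text{in }\LL^\flat .$$
Then $r_\alpha$ vanishes in $A$ whenever $\alpha_q=\beta_q$ for all $q\mid m$.

Take $\alpha$ minimal with $r_\alpha\ne0$. Reducing modulo the $X_\ell^{\alpha_\ell+1}$ with $\alpha_\ell<\beta_\ell$ kills every other term. Cancelling $P^{\beta-\alpha}$, we get
$$r_\alpha\in(X_\ell:\alpha_\ell<\beta_\ell)+(X_\ell^{k_\ell-\alpha_\ell}:\ell\mid N).$$
This proves the claim for $\alpha$. The second ideal is killed by $X^\alpha$. A summand $X_\ell r$ from the first ideal can be removed from $r_\alpha$, if we add $P_\ell r$ to the coefficient whose index is $\alpha$ with $\alpha_\ell$ raised by one. So we can make $r_\alpha$ zero by changing only coefficients of larger index, without changing their images in $A$. The claim follows by induction.

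Apply the claim to $\rho\lambda(c_N)=0$, with $\beta=(1,\dots,1)$. It gives $\rho\lambda(\tilde\kappa_n)=0$. Next apply it to $(P_\ell s_\ell-X_\ell f_\ell)(c_N)=0$, which reads
$$\sum_{n\mid N/\ell}X_nP_{N/n\ell}\Bigl(P_\ell^2s_\ell(y_n)+X_\ell P_\ell\bigl(s_\ell(y_{n\ell})-f_\ell(y_n)\bigr)-X_\ell^2f_\ell(y_{n\ell})\Bigr)=0 .$$
For $\ell\nmid m$ this gives \eqref{eq:ks}. For $\ell\mid m$ it gives $f_\ell(\tilde\kappa_n)=0$. By Lemma~\ref{lem:model}(i) the $\tilde\kappa_n$ are cohomology classes, and by Lemma~\ref{lem:expand}(iii) they lift $\kappa_{mn}(\cc)$.
\end{proof}

Take $m=1$ and $A=R_i[\Gamma/\Gamma^{p^i}]$. By compactness, for $i$ large the image of $H^1(\QQ_v,T_A)$ in $H^1(\QQ_v,T_k)$ comes from cyclotomic universal norms for each $v\in S$. It therefore lies in $H^1_\FF(\QQ_v,T_k)$. For $j$ large all primes of $\PP_j$ are split for $A$. This confirms that \eqref{eq:der} defines an element of $\KS_{k,j}$.

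\subsection{A lemma in commutative algebra}

\begin{lemma}\label{lem:krull}
Fix integers $k,g,g'\geq1$ and $t\geq0$, and put $r=g'(g+1)+1$. The following holds for all sufficiently large $b$. Let $A_1=R_k[(\ZZ/p^b)^r]$, and let $1+z_1,\dots,1+z_r$ be the standard generators of the group. Let $\Theta$ be a $g'\times g$ matrix over $A_1$ and let $y\in A_1^{g'}$. If $z_a^ty\in\Theta A_1^g$ for $a=1,\dots,r$, then $y(0)\in\Theta(0)R_k^g$, where $(0)$ denotes the augmentation.
\end{lemma}

\begin{proof}
The counterexamples $(\Theta,y)$ form an inverse system of finite sets as $b$ varies. If the lemma fails, there is therefore a counterexample over $R_k[[z_1,\dots,z_r]]$. Lift its entries to $R[[z_1,\dots,z_r]]$.

The entries of $\Theta-\Theta(0)$ and $y-y(0)$ are $r-1$ elements of the prime ideal $(z_1,\dots,z_r)$, which has height $r$. By Krull's height theorem they lie in a prime $\mathfrak p\subsetneq(z_1,\dots,z_r)$. The domain $D=R[[z_1,\dots,z_r]]/\mathfrak p$ is flat over $R$ and has dimension at least two.

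The class of $y(0)$ in $R_k^{g'}/\Theta(0)R_k^g$ is nonzero. By flatness, its annihilator after tensoring with $D$ is contained in $\pi D$. But $\Theta=\Theta(0)$ and $y=y(0)$ over $D$, so this annihilator contains every $z_a^t$. Hence $D/\pi D$ is artinian, which contradicts $\dim D\ge2$.
\end{proof}

\section{Applications}

\subsection{The image of the Euler system to Kolyvagin system map}

\begin{thm}\label{thm:main}
For every $k\ge1$ there is $j_0$ such that the following holds for $j\ge j_0$. A system $\kappa\in\KS_{k,j}$ lies in the image of $\partial_{k,j}$ if and only if, for every large $N\in\NN_j$, there is an admissible $\epsilon\in\ext^{\nu(N)+1}H_N$ with $\kappa|_N=\Reg(\epsilon)$.
\end{thm}

Since $\ES(T)$ is compact, the sufficiency of the condition follows from the next proposition.

\begin{prop}\label{prop:construct}
Let $N_0\in\NN_j$ be large, and let $\epsilon\in\ext^{\nu(N_0)+1}H_{N_0}$ be admissible. There is an Euler system $\cc$ with $(\kappa_n(\cc))_{n\mid N_0}=\Reg(\epsilon)$.
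\end{prop}

\begin{proof}
By compactness it suffices, for each multiple $N\in\NN$ of $N_0$, to construct the classes $c_n$ with $n\mid N$. Let $M$ be a model for $(N,\LL_N)$. By Lemma~\ref{lem:model}(ii) we can write
$$M=L_{\LL_N}\oplus M_0\oplus\bigoplus_{\ell\mid N/N_0}\LL_Nx_\ell ,$$
in such a way that $\lambda$ is the first projection and $s_\ell$ is the coefficient of $x_\ell$. Then $H_{N_0}=Z/\mm^kZ\oplus(M_0\otimes R_k)$.

By admissibility, $\epsilon$ lifts to a sum $\tilde\epsilon$ of products of elements of the $\mathbf U_v$ and of $\ext M_0$. Put $\epsilon'=\pm\tilde\epsilon\wedge\bigwedge_\ell x_\ell$. This element has degree $\nu(N)+1$ and is killed by $\rho\lambda$. Let $y_n=\omega_n\con\epsilon'$, and define $c_n$ by \eqref{eq:exp}. Then \eqref{eq:es} holds.

The element $c_n$ is the contraction of $\epsilon'$ with the forms $P_\ell s_\ell-X_\ell f_\ell$ for $\ell\mid n$ and the forms $s_\ell$ for $\ell\mid N/n$. So it is killed by these forms and by $\rho\lambda$. By Lemma~\ref{lem:expand}(i) it is a cohomology class. By Lemma~\ref{lem:expand}(iii), for the right choice of sign, $\kappa_n(\cc)=\Reg(\epsilon)_n$ for all $n\mid N_0$.
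\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
\emph{Step 1: the choice of $j_0$.}
Fix a basis $\zeta$ of $\ZZ_p(1)$. For $v\in S$, the element $\tau$ multiplies $v^{1/p^\infty}$ by $\zeta^{t_v}$ for some $t_v\in\ZZ_p$, and $t_p\ne0$. Put $\Gamma'=\Gamma\times\ZZ_p$ and $\LL'=R[[\Gamma']]$. Map $\Delta_v$ to $\Gamma'$ by the natural map to $\Gamma$ and by the unramified character sending Frobenius to $t_v$. These maps are injective, so $\LL'$ is flat over each $\LL_{(v)}$.

The elements of $\ext L_{\LL'}$ killed by $\rho$ form the module $\bigotimes_v(\mathbf U_v\otimes\LL')$. Indeed, both modules are reflexive, the second because $\mathbf U_v$ is free for $v\ne p$, and they agree at all primes of height at most one. So these elements specialize into $U$.

By compactness there is $i\ge k$ such that the ring $A_0=R_i[\Gamma'/p^i\Gamma']$ has the following property:
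\begin{equation}\label{eq:ML}
\begin{gathered}
\text{every element of $\ext L_{A_0}$ killed by $\rho$}\\
\text{maps into the image of $U$ in $\ext L_{R_k}$.}
\end{gathered}
\end{equation}
Choose $j_0\ge i$ so large that $\partial_{k,j_0}$ is defined and all primes of $\PP_{j_0}$ are $\equiv1\bmod p^{i+1}$.

Now fix $j\ge j_0$, an Euler system $\cc$, and a large $N\in\NN_j$. Put $\kappa=\partial_{k,j}\cc$ and $\nu=\nu(N)$. Put
$$g=2^{e+\nu},\qquad g'=2^\nu(e+\nu),\qquad t=\rk L+\nu-e .$$
Let $r$ and $b\ge i$ be given by Lemma~\ref{lem:krull} for these numbers, and let $A=A_0[(\ZZ/p^b)^r]$.

\smallskip
\emph{Step 2: auxiliary primes.}
By Lemma~\ref{lem:cheb}(ii), there is $\tau'\in\mathcal T$ such that all of $H^1(SN,T_k)$ is locally trivial at primes near $\tau'$. The same then holds for $H^1(SN,\Tb)$, which embeds in it through $\pi^{k-1}$. Choose successively $q_0,\dots,q_r\in\PP_j$ near $\tau'$. Let $\chi_a:G_{q_a}\to\ZZ/p^b$ be the $p^b$-th power residue character, normalized by $\zeta$ and the chosen Frobenius element.

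By Kummer theory, $\chi_a(\mathrm{Fr}_v)=t_v$ for $v\in S$. Since $\tau'$ fixes $\Xi$, we can arrange that $\chi_a(\varphi_\ell)=0$ for all $\ell\mid Nq_0\cdots q_r$: the earlier primes are $p^b$-th powers modulo $q_a$, and the later ones split in $\QQ(q_a)$. Make $A$ a coefficient ring by means of the character
$$\psi=(\text{projection to }\Gamma,\ \chi_0;\ \chi_1-\chi_0,\dots,\chi_r-\chi_0)$$
with values in $\Gamma'/p^i\Gamma'\times(\ZZ/p^b)^r$. The maps $\LL_{(v)}\to A$ then factor through $A_0$ as in Step~1. The primes dividing $N$ are split and the $q_a$ are adapted. For $a\ge1$, inertia at $q_a$ maps onto the $a$-th factor $\ZZ/p^b$.

Let $m=q_0\cdots q_r$. Let $\GG$ be the Selmer structure on $\Tb$ which is relaxed at $S$, transverse at $m$, and unramified elsewhere. Then $H^1_{\GG^N}(\QQ,\Tb)$ contains $H^1(SN,\Tb)$. By global duality its codimension there is the dimension of the dual Selmer group, since the transverse and unramified conditions have the same dimension. We claim that, after enlarging $m$,
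\begin{equation}\label{eq:core}
H^1_{\GG^N}(\QQ,\Tb)=H^1(SN,\Tb)\qquad\text{and}\qquad H^1_{(\GG^N)^*}(\QQ,\Tb^*)=0 .
\end{equation}

If this fails, there are classes $x\in H^1_{\GG^N}(\QQ,\Tb)$ and $x'\in H^1_{(\GG^N)^*}(\QQ,\Tb^*)$, each ramified at some prime dividing $m$. For $x'$ this uses that $N$ is large. Let $F$ be the extension of $\Omega$ cut out by $H^1(SN,T_k)$. It is unramified at $m$, so $x$ and $x'$ are nonzero on $G_F$. By Lemma~\ref{lem:cheb}(i), and because $\frac13+\frac13<1$, there is a split prime $q\in\PP_j$ at which $x$ and $x'$ are locally nontrivial and $H^1(SN,T_k)$ is locally trivial. Replace $m$ by $mq$. Reciprocity against $x$ shows that every class of the new dual Selmer group is unramified at $q$, hence trivial there. So the new dual Selmer group is a subspace of the old one that omits $x'$. Repeating this proves the claim.

Let $(\tilde\kappa_n)$ be the family given by Proposition~\ref{prop:deform} for $A$ and $m$.

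\smallskip
\emph{Step 3: a free module containing the classes $\tilde\kappa_n$.}
In a model for $(Nm,A)$, let $M_1$ be the common kernel of the forms $f_q$, $q\mid m$. By \eqref{eq:core} these forms are residually independent. So $M_1$ is free of rank $e+\nu$, and $M_1\otimes\kk=H^1(SN,\Tb)$. Hence $\lambda:M_1\to L_A$ is surjective, and
$$\loc=(\lambda,(s_\ell,f_\ell)_{\ell\mid N}):M_1\longrightarrow V:=L_A\oplus A^{2\nu}$$
is split injective, with cokernel of rank $t$.

Let $\mathcal L$ be the set of split primes in $\PP_j$ not dividing $Nm$. Let $H\subset H^1(\QQ,T_A)$ consist of the classes which are unramified outside $SNm\cup\mathcal L$ and are killed by all $f_q$, $q\mid m$. For $\ell\in\mathcal L$, the map $(\lambda,(f_q)_{q\mid m},s_\ell)$ on a model for $(Nm\ell,A)$ is surjective, by \eqref{eq:core} and Lemma~\ref{lem:model}(ii). So there is $x_\ell\in H$ which is locally trivial at $S$, is unramified at $\mathcal L\setminus\{\ell\}$, and has $s_\ell(x_\ell)=1$. Put
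$$M_n=M_1\oplus\bigoplus_{\ell\mid n}Ax_\ell,\qquad M=\bigcup_nM_n ,$$
where $n$ runs over the squarefree products of primes of $\mathcal L$.

Extend $\lambda$ by $\lambda(x_\ell)=0$. Then $H=\ker(\rho\lambda)\subset M$, and $\lambda$ still represents localization at $S$ on $H$. The forms $s_\ell,f_\ell$ with $\ell\mid N$ are defined on $M$, and hence so is $\loc$. For $\ell\in\mathcal L$ we extend $s_\ell$ from $H$ by zero on $M_1$. Since $A$ is self-injective, $f_\ell$ also extends from $H$ to $M$. \emph{We choose this extension only when $\ell$ is first used.}

Whatever the choices, $M_n\otimes\kk$ is $H^1_{\GG^{Nn}}(\QQ,\Tb)$ with its usual forms. To see this for $f_\ell$ on $M_1$, multiply $x\in M_1$ by a generator of the socle of $A$. The product lies in $H$, and is the image of the reduction of $x$ under the corresponding embedding $\Tb\to T_A$.

For each $n$, Lemma~\ref{lem:cheb}(i) provides finitely many further primes of $\mathcal L$ at which $H^1(SNmn,\Tb^*)$ localizes injectively. By global duality and Nakayama's lemma,
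\begin{equation}\label{eq:onto}
(\loc,(s_\ell,f_\ell)_{\ell\mid n}):M\longrightarrow V\oplus A^{2\nu(n)}\quad\text{is surjective.}
\end{equation}

Finally, put $M^+=M\oplus\bigoplus_v(C_v^0\otimes A)$, and define $M_n^+$ in the same way. Extend $\lambda$ to the new summand by the coboundary map, and extend $s_\ell$ and $f_\ell$ by zero. The map $\rho\lambda$ factors through the projection $M^+\to M$. A class in $H$ which is locally trivial at $SN$ lifts to an element of $M^+$ killed by $\loc$.

\smallskip
\emph{Step 4: an element of the exterior algebra.}
Fix $z\in\{z_1,\dots,z_r\}$. Let $\alpha_1,\dots,\alpha_t$ be a basis of the forms on $V$ which vanish on $\loc(M_1)$, and pull them back to $M^+$. Starting from $w_0=\vol_{M_1}$, we construct $w_a\in\ext^{e+\nu+a}M^+$, for $a\le t$, such that
\begin{equation}\label{eq:w}
(s_\ell\wedge f_\ell)\con w_a=0\ \ (\ell\in\mathcal L),\qquad\alpha_{a'}\con w_a=0\ \ (a'>a),\qquad\alpha_a\con w_a=zw_{a-1}.
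\end{equation}
The first two conditions hold for $w_0$.

Suppose that $w=w_{a-1}$ lies in $\ext M_n^+$, where $n$ is the product of the primes used so far. By \eqref{eq:onto} there is $y\in M$ with $\alpha_a(y)=1$ which is killed by the other $\alpha_{a'}$ and by $s_\ell,f_\ell$ for $\ell\mid n$. Let $I$ be the finite set of $q\in\mathcal L$ with $s_q(y)\ne0$. Choose the extensions of the $f_q$, $q\in I$, arbitrarily. For every $\ell\in\mathcal L$ we have
\begin{equation}\label{eq:err}
(s_\ell\wedge f_\ell)\con(y\wedge w)=-s_\ell(y)\,(f_\ell\con w).
\end{equation}
Indeed, both sides vanish if $\ell\mid n$, and otherwise $s_\ell$ vanishes on $M_n^+$.

For each $q\in I$ in turn, apply Lemma~\ref{lem:two}(iii) to the group element $1+z$. Take $\Sigma$ to consist of $SNm$ and all primes other than $q$ used so far. We obtain $b_q\in\ext^2W$, involving a finite set $\mathcal Q_q\ni q$ of primes outside $\Sigma$. By Lemma~\ref{lem:two}(i), for $\ell\in\mathcal Q_q\setminus\{q\}$ we can choose the extension of $f_\ell$ to be a multiple of $f_q$ on $M_n$. Lift the classes occurring in $b_q$ to the kernel of $\loc$ in $M^+$. Then
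\begin{equation}\label{eq:fix}
(s_\ell\wedge f_\ell)\con\bigl(b_q\wedge(f_q\con w)\bigr)=
\begin{cases}z\,(f_q\con w)&\text{if }\ell=q,\\0&\text{if }\ell\in\mathcal L\setminus\{q\}.\end{cases}
\end{equation}
There are three cases to check. If $\ell\in\mathcal Q_q$, then $s_\ell$ and $f_\ell$ both kill $f_q\con w$, and we use the defining property of $b_q$. If $\ell\mid n$, they both kill $b_q$, and we use \eqref{eq:w} for $w$. For any other $\ell$, the form $s_\ell$ kills both factors.

Now put
$$w_a=z\,y\wedge w+\sum_{q\in I}s_q(y)\,b_q\wedge(f_q\con w).$$
The first condition in \eqref{eq:w} follows from \eqref{eq:err} and \eqref{eq:fix}. The other two hold because $\alpha_{a'}$ kills $w$ and every $b_q$ for $a'\ge a$.

\smallskip
\emph{Step 5: the conclusion up to a power of $z$.}
By Lemma~\ref{lem:good}, we can choose $n$, divisible by all the primes used in Step~4, such that $M_n$ is good with respect to the primes dividing $Nn$. Proposition~\ref{prop:cube}(i) gives $\phi\in\ext^{e-1}M_n^\vee$ with $\tilde\kappa|_{Nn}=\Reg(\phi\con\vol_{M_n})$. By \eqref{eq:restrict}, after scaling the volume element,
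$$\tilde\kappa|_N=\Reg(\phi|_{M_1}\con w_0).$$
Every coordinate $\xi$ of $\rho\lambda$ kills the classes $\tilde\kappa_{n'}$. So by Proposition~\ref{prop:cube}(ii), $\xi\wedge\phi$ lies in the ideal generated by the $s_\ell\wedge f_\ell$ with $\ell\mid Nn$. We pull $\phi$ back to $M_n^+$.

The degree of $w_t$ is the rank of $V$. Put $\alpha=\alpha_1\wedge\dots\wedge\alpha_t$, and normalize $\vol_V$ by $\alpha\con\vol_V=\loc(w_0)$. Define a map $\theta:\ext(M_n^+)^\vee\to\ext V^\vee$ by
$$\theta(\omega)\con\vol_V=\loc(\omega\con w_t).$$
It preserves degrees and is $\ext V^\vee$-linear. By \eqref{eq:w} it kills the multiples of $s_\ell\wedge f_\ell$ for $\ell\mid n$. Contracting its definition with $\alpha$, and using $\alpha\con w_t=z^tw_0$, we get $\theta(\omega)|_{M_1}=z^t\omega|_{M_1}$.

Let $\mathfrak I\subset\ext V^\vee$ be the ideal generated by the $s_\ell\wedge f_\ell$ with $\ell\mid N$. We have shown that $\xi\wedge\theta(\phi)\in\mathfrak I$ for every coordinate $\xi$ of $\rho$. On $V$, the forms $s_\ell,f_\ell$ are coordinates independent of $L_A$. So $\mathfrak I$ has a complement stable under $\ext L_A^\vee$, spanned by the monomials not divisible by any $s_\ell\wedge f_\ell$. Let $\phi'$ be the component of $\theta(\phi)$ in this complement. Then $\xi\wedge\phi'=0$ for every $\xi$.

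The ideal $\mathfrak I$ is annihilated by each $\omega_{n'}$ with $n'\mid N$. Therefore
\begin{equation}\label{eq:zt}
z^t\,\tilde\kappa|_N=\Reg(\epsilon_z),\quad\text{where }\epsilon_z=\phi'|_{M_1}\con w_0\in\ext^{\nu+1}M_1\text{ is killed by }\rho\lambda .
\end{equation}
This holds for each $z\in\{z_1,\dots,z_r\}$. Neither $\tilde\kappa|_N$ nor $M_1$ depends on the choices made in Steps 4 and 5.

\smallskip
\emph{Step 6: return to $R_k$.}
Write $M_1=L_A\oplus M_0$, with $M_0=\ker\lambda$. Then $\ext M_1=\ext L_{A_0}\otimes_{A_0}\ext M_0$. The second factor is free over $A_0$, and $\rho$ is defined over $A_0$. Reduce along the map $A\to A_1=R_k[(\ZZ/p^b)^r]$. By \eqref{eq:ML}, the reduction of $\epsilon_z$ lies in the image of $U\otimes\ext M_0$.

The part of this image of degree $\nu+1$ is generated by $g$ elements. Their images under $\Reg$ are the columns of a $g'\times g$ matrix $\Theta$ over $A_1$. By \eqref{eq:zt}, Lemma~\ref{lem:krull} applies to $\Theta$ and the reduction of $\tilde\kappa|_N$. We conclude that
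\begin{equation}\label{eq:mn}
(\kappa_{mn})_{n\mid N}=\Reg(\epsilon),\quad\text{with $\epsilon$ in the image of }U\otimes\ext(M_0\otimes R_k).
\end{equation}

It remains to remove $m$. For $q\mid m$, the form $f_q$ on $H_{Nm}$ vanishes on $H_N$, by Step~2. So $f_q=\sum_{q'\mid m}\mu_{qq'}s_{q'}$ on $H_{Nm}$, for some $\mu_{qq'}\in R_k$. By \eqref{eq:core}, a residual class killed by all the $f_q$ is killed by all the $s_q$. So the matrix $(\mu_{qq'})$ is invertible.

This has two consequences. First, $Z/\mm^kZ\oplus(M_0\otimes R_k)$, which is the common kernel of the $f_q$ in $H_{Nm}$, equals $H_N$. So $\epsilon$ is an admissible element of $\ext H_N$. Second, on $H_{Nm}$ we have $\omega_{mn}=\det(-\mu_{qq'})\,\omega_n$ for $n\mid N$. By Proposition~\ref{prop:structure}(i), this gives $\kappa_{mn}=\det(-\mu_{qq'})\,\kappa_n$. Dividing \eqref{eq:mn} by this unit completes the proof.
\end{proof}

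\subsection{Divisibility and the cokernel}
We use twice the following consequence of Baire's theorem. If a compact group is the union of an increasing sequence of closed subgroups, then it equals one of them. Indeed, one of them is open, hence of finite index, and so the sequence stabilizes.

\begin{proof}[Proof of Theorem A]
Put $a=\sum_{i\ge d}a_i$, and let $N$ be large. The kernel of $\lambda$ in $H_N$ has rank $d+\nu(N)-\sum_vu_v$, and $U_v$ vanishes above degree $u_v$. So in an admissible element of degree $\nu(N)+1$, the factors from $\bigotimes_{v\ne p}U_v=\ext\bigl(\bigoplus_{v\ne p}Z_v^{\rm unr}\bigr)$ have degree within $d-1$ of the top degree. Such factors are divisible by $\pi^a$ in $\ext Z$, since the elementary divisors of $\bigoplus Z_v^{\rm unr}$ in $\bigoplus_{v\ne p}Z_v$ are the $\pi^{a_i}$. If $a>0$, Theorem~\ref{thm:main} therefore gives $\partial_{a,j}=0$ for large $j$. The inclusion follows from Proposition~\ref{prop:structure}(ii).

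Now suppose that $H^0(\QQ_p,T^*)=0$, so that $\chi=d$. Choose a basis $(x_i)$ of $Z$, made up of bases of the $Z_v$, such that $U$ is the exterior algebra on the $\pi^{a_i}x_i$. There are at least $\rk T\ge d$ basis vectors. Let $\xi_i$ be the dual forms, and put $\phi=\xi_1\wedge\dots\wedge\xi_{d-1}$. Let $\GG\subset\FF$ be the Selmer structure on $\Tb$ cut out by $\xi_1,\dots,\xi_{d-1}$.

Take $k=a+1$ and any large $j$. For large $N$, the space $H^1_{\GG^N}(\QQ,\Tb)$ has dimension $1+\nu(N)$. By Lemma~\ref{lem:good} we may choose $N\in\NN_j$ so that it is good. Pull $\phi$ back by $\lambda$ and put $\epsilon=\phi\con\vol_{H_N}$. The reduction of $\epsilon$ is a volume element of this space. The map $\beta$ in the proof of Proposition~\ref{prop:cube} is generically surjective on a good space, so $\Reg(\epsilon)$ is nonzero modulo $\mm$.

The element $\pi^a\epsilon$ is admissible, and $\Reg(\pi^a\epsilon)\ne0$. By Proposition~\ref{prop:construct}, $\partial_{a+1,j}\ne0$. This holds for every large $j$, so by Baire's theorem some Euler system lies in none of the kernels of the $\partial_{a+1,j}$. Its image under $\partial$ is not in $\mm^{a+1}\KSb(T)$.
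\end{proof}

\begin{proof}[Proof of Theorem B]
We first show that $\dd$ kills the cokernel. We may assume that $\dd=\mm^a\ne0$. By Lemma~\ref{lem:U}(iii), $\pi^a\epsilon$ is admissible for every $\epsilon$. Let $\kappa\in\KSb(T)$. By Proposition~\ref{prop:structure} and Theorem~\ref{thm:main}, there are $\cc_0\in\ES(T)$ and $\kappa'\in\KSb(T)$ with
$$\pi^a\kappa=\partial\cc_0+\pi^{a+1}\kappa' .$$
Repeat this with $\kappa'$ to obtain $\cc_1$, and so on. The series $\cc=\sum_i\pi^i\cc_i$ converges in $\ES(T)$. Since $\KSb(T)$ is $\mm$-adically separated, $\partial\cc=\pi^a\kappa$.

Conversely, suppose that $x\in R$ kills the cokernel, and fix $k$. For $j\ge j_0$, consider the closed subgroup of those $\kappa\in\KS_{k,j_0}$ for which the restriction of $x\kappa$ to $\NN_j$ lies in $\im\partial_{k,j}$. These subgroups increase with $j$, and they exhaust $\KS_{k,j_0}$ by Proposition~\ref{prop:structure}(ii). So one of them is the whole group, and we fix such a $j$. By Proposition~\ref{prop:structure}(i) and Theorem~\ref{thm:main}, for every large $N\in\NN_j$ and every $\phi\in\ext^{\chi-1}H_N^\vee$, there is $\phi'$ such that
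\begin{equation}\label{eq:ann}
x\Reg(\phi\con\vol)=\Reg(\phi'\con\vol)\qquad\text{and}\qquad\phi'\con\vol\text{ is admissible.}
\end{equation}

We now construct classes $y_0,\dots,y_{\chi-1}\in H^1(\QQ,T_k)$. At the $i$-th stage, let $\Sigma$ consist of $S$ and the primes already used. By Lemma~\ref{lem:cheb}(ii), choose $q_i\in\PP_j$ at which $H^1(\Sigma,T_k)$ is locally trivial. Lemma~\ref{lem:two}(i) and (ii) give a second such prime $q_i'$ and a class $y_i$, locally trivial at $\Sigma$ and ramified only at $q_i$ and $q_i'$, with $s_{q_i}(y_i)=1$.

Wherever one of the $y_i$ ramifies, the others are locally trivial. So every form $s_\ell\wedge f_\ell$ vanishes on their span. Choose a large $N\in\NN_j$, divisible by all the $q_i$ and $q_i'$, with $H_N$ good. Apply \eqref{eq:ann} to $\phi=s_{q_1}\wedge\dots\wedge s_{q_{\chi-1}}$. By Proposition~\ref{prop:cube}(ii), the form $s_{q_0}\wedge(x\phi-\phi')$ vanishes on the span of the $y_i$. So $x=\pm\phi'\con w$ in $R_k$, where $w=y_1\wedge\dots\wedge y_{\chi-1}$.

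The $y_i$ are part of a basis of $H_N$ and are locally trivial at $S$. We may therefore choose $\lambda$ to vanish on them. Then $w\wedge(\phi'\con\vol)=\pm x\,\vol$ is admissible of top degree. Lemma~\ref{lem:U}(iii) gives $x\in\dd+\mm^k$. As $k$ is arbitrary, $x\in\dd$.

The criterion for surjectivity follows, because $H^2(\QQ_p,T)$ is dual to $H^0(\QQ_p,T^*)$.

Finally, let $d\le1$, and use the degree count from the proof of Theorem A. If $d=1$, an admissible element of degree $\nu(N)+1$ involves only the part of degree $u_v$ of each $U_v$. It is divisible by $\dd$, by Lemma~\ref{lem:U}. If $d=0$, every such element is zero. In both cases $\im\partial\subset\dd\,\KSb(T)$, by Theorem~\ref{thm:main} and Proposition~\ref{prop:structure}(ii).
\end{proof}

\begin{cor}
Let $J/\QQ$ be a principally polarized abelian variety of dimension $g$. Suppose that the image of $G_\QQ$ on $T=T_p(J)$ is $\mathrm{GSp}_{2g}(\ZZ_p)$. Let $c_\ell$ be the Tamagawa numbers of $J$.
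\begin{itemize}
\item[(i)] The exponent of the cokernel of $\partial$ is the $p$-part of $\#J(\QQ_p)[p^\infty]\cdot\prod_{\ell\ne p}c_\ell$.
\item[(ii)] The image of $\partial$ is divisible by $p^{a_g+a_{g+1}+\cdots}$. If $J(\QQ_p)[p]=0$, it is divisible by no higher power of $p$.
\end{itemize}
\end{cor}

\begin{proof}
Hypothesis \textbf{H1} is clear. A regular unipotent element of $\mathrm{Sp}_{2g}(\ZZ_p)$ with regular reduction gives \textbf{H2}, and the central element $-1$ gives \textbf{H3}. The group $H^2(\QQ_p,T)$ is dual to $J(\QQ_p)[p^\infty]$, so $\chi=d=g$. The group $\Phi_\ell$ is the $p$-part of the group of rational components of the N\'eron model at $\ell$. Now apply Theorems A and B.
\end{proof}

\section{Concluding Remarks}

\subsection{The factor at $p$}
In Theorem B, the module $H^2(\QQ_p,T)$ behaves like one more Tamagawa group. In Theorem A it does not, as the following case shows.

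Suppose that $d=2$, $\Phi=0$ and $H^2(\QQ_p,T\otimes\LL_{(p)})\cong\kk$. Write $\LL_{(p)}=R[[x,y]]$. Then $C_p^1=\LL_{(p)}^3\oplus C'$, where $\rho_p$ is $(\pi,x,y)$ on the first summand and zero on $C'$. Exactness of the Koszul complex gives
$$\mathbf U_p=\rho_p\con\ext C_p^1+\ext C' .$$
So $U_p$ is divisible by $\pi$ in degrees $u_p$ and $u_p-1$. These are the only degrees that occur in admissible elements of degree $\nu(N)+1$. With Theorem B we obtain $\im\partial=\mm\,\KSb(T)$.

By contrast, if $d=2$, $\Phi\cong\kk$ and $H^0(\QQ_p,T^*)=0$, then Theorem A produces an Euler system whose Kolyvagin system is not divisible by $\pi$.

\subsection{The hypothesis \textbf{H4}}
In \cite{MR} this hypothesis provides primes at which several classes are locally nontrivial at once. Sakamoto \cite{Sak} has shown how to do without it for certain residually self-dual representations when $p=3$. The averaging in Lemma~\ref{lem:good} never needs more than one nonvanishing condition at a time. This is why \textbf{H4} plays no role here.

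\subsection{The scope of the results}
If $H^0(\QQ_p,T^*)$ is finite, then $\im\partial$ contains $\mm^k\KSb(T)$ for some $k$, and Theorem~\ref{thm:main} determines it completely. Otherwise that theorem determines its $\mm$-adic closure.

We have used the smallest field $\KK$ allowed in \cite[Theorem 3.2.4]{MR}. The upper bounds for the image hold for any larger abelian field, by restriction. The existence statements are proved only for $\KK$. The Euler systems they produce are algebraic in origin, and we claim no relation between them and $L$-values.

\end{document}
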